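# Saturation numbers of Hamilton cycles and perfect matchings in hypergraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathrm{sat}(n,k,\ell)$ be the minimum number of edges in an $n$-vertex $k$-graph that has no Hamilton $\ell$-cycle but gains one whenever an edge is added. We prove the conjecture of Ruciński and Żak that $\mathrm{sat}(n,k,\ell)=\Theta(n^\ell)$ for all $1\le \ell<k$. We also settle the case $\ell=0$ of perfect matchings, showing that $\mathrm{sat}(n,k,0)=\Theta(n)$ for every $k\ge3$. Finally, for tight cycles in 3-graphs we determine the leading constant: $\mathrm{sat}(n,3,2)=(1/4+o(1))n^2$.

## 1. Introduction

An *$\ell$-cycle* is a $k$-graph whose vertices are cyclically ordered so that each edge consists of $k$ consecutive vertices and consecutive edges share exactly $\ell$ vertices. An *$\ell$-path* is defined in the same way from a linear order. Both are called *tight* if $\ell=k-1$. A Hamilton $0$-cycle is a perfect matching. Throughout, $k$ and $\ell$ are fixed, $n$ is large and divisible by $k-\ell$, and hypergraphs are identified with their edge sets.

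### Previous results

Clark and Entringer [1] proved that $\mathrm{sat}(n,2,1)=\lceil 3n/2\rceil$ for large $n$. Ruciński and Żak [3, Proposition 2.1] observed that $\mathrm{sat}(n,k,\ell)=\Omega(n^\ell)$ for all $k\ge3$ and $1\le\ell<k$, and conjectured that this is the true order. The conjecture was known in the following cases:

- $\ell=k-1$, by Żak [8];
- $\ell=1$ and $\ell\ge0.8k$, by Ruciński and Żak [3];
- $\ell=k/2$ [5] and $(k-1)/3\le\ell<(k-1)/2$ [6], by the same authors;
- all $\ell\ge k/2$, which is the main theorem of their recent paper [7].

This left open $2\le\ell<(k-1)/3$ and $\ell=(k-1)/2\ge2$. The best bounds there were $O(n^{(k+\ell)/2})$ [4] and, for $2\le\ell<(k-1)/2$, the bound $O(n^{\max\{\ell,\,k-2\ell-1,\,\lceil k/2\rceil-\ell\}})$ [6]. The authors of [7] state an intention to treat $\ell<k/2$ separately; I am not aware of an available proof.

For perfect matchings, [7] records that $\mathrm{sat}(n,2,0)=\Theta(n^{3/2})$ and describes the order of $\mathrm{sat}(n,k,0)$ for $k\ge3$ as widely open.

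### New results

**Theorem 1.** For all $k\ge3$ and $1\le\ell<k$, we have $\mathrm{sat}(n,k,\ell)=\Theta(n^\ell)$.

**Theorem 2.** For all $k\ge3$, we have $\mathrm{sat}(n,k,0)=\Theta(n)$.

**Theorem 3.** $\ n^2/4-O(n)\le \mathrm{sat}(n,3,2)\le n^2/4+O(n^{3/2})$.

Thus the order of magnitude is now known for every $0\le\ell<k$. To my knowledge, Theorem 3 is the first determination of a leading constant for $k\ge3$.

From [3] we use only the lower bound in Theorem 1 and the case $\ell=1$. We prove the upper bound for all $2\le\ell<k$ by one construction, so we also obtain a short proof of the main theorem of [7].

### Method

We arrange blocks of bounded size along a line and make a set of *marked* vertices scarce. Every edge needs a marked vertex, and an edge that moves the cycle to the next block needs two. A Hamilton cycle must cross almost every gap between blocks twice, and there are slightly too few marked vertices for this. A new edge between distant blocks saves enough crossings.

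Counting marked vertices is a variant of the standard space barrier, and Section 3 combines it with a divisibility barrier; see [2] for both notions. Two devices come from the work of Ruciński and Żak (see [6, 7]). One is the use of edges having at least $k-\ell+1$ vertices in the lowest block they meet. The other is the following observation.

**Lemma 4.** Suppose that an $n$-vertex $k$-graph $J$ has no Hamilton $\ell$-cycle, but $J+e$ has one for every $k$-set $e$ outside a family $\mathcal B$. Then $\mathrm{sat}(n,k,\ell)\le|\mathcal B|$.

*Proof.* A maximal $H\supseteq J$ with no Hamilton $\ell$-cycle is saturated, and it has no edge outside $\mathcal B$. ∎

## 2. Hamilton cycles: proof of Theorem 1

### 2.1 The construction

Let $2\le\ell<k$, and put
$$d=k-\ell,\qquad q=\lceil k/d\rceil\ge2 .$$
A Hamilton $\ell$-cycle has $n/d$ edges, and each vertex lies in at most $q$ of them.

The construction depends on a constant $K\ge k$, to be chosen in each application. Put
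$$a=q(K+2),\qquad R=2(K+2)a,\qquad D=R+K+1 .$$
Let $x$ be an even constant, sufficiently large in terms of $k$ and $K$.

Let $m$ be the largest integer with $m(qx-2)+7\le n/d$. Then
$$n/d=m(qx-2)+qy+r$$
for some integers $0\le y\le x$ and $7\le r\le q+6$. Put $x_h=x$ for $h<m$, put $x_m=x+y$, and let $w_h=qx_h-2$. Thus
$$n/d=\sum_{h=1}^m w_h+r. \tag{1}$$

Partition an $n$-set $V$ into *blocks* $U_1,\dots,U_m$ with
$$|U_1|=d(w_1-R),\qquad |U_h|=dw_h\quad(1<h<m),\qquad |U_m|=d(w_m+R+r).$$
Mark $x_h$ vertices of $U_h$. Each block has bounded size, at least $x$ marked vertices, and at least $x-2-R$ unmarked vertices.

For a nonempty set $S\subseteq V$, let $\mu(S)$ be the least $h$ with $S\cap U_h\neq\emptyset$. The $k$-graph $H_0$ consists of all $k$-sets $f$ of at least one of the following kinds.

- **Pure:** for $h=\mu(f)$, the set $f\cap U_h$ has at least $d+1$ vertices and contains a marked vertex.
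- **Crossing:** for some $h$, we have $f\subseteq U_h\cup U_{h+1}$, and $f$ contains a marked vertex of each of these two blocks.

Let $M$ consist of the edges of $H_0$ that lie in the union of two consecutive blocks.

**Lemma 5.** $H_0$ has no Hamilton $\ell$-cycle.

*Proof.* For a crossing edge $f\subseteq U_h\cup U_{h+1}$ let $I(f)=\{h,h+1\}$. For any other edge let $I(f)=\{\mu(f)\}$. Then $f$ contains a marked vertex of $U_h$ for each $h\in I(f)$. Moreover,
$$\mu(L)\in I(f)\quad\text{for every $\ell$-set }L\subseteq f. \tag{2}$$
This is clear for crossing edges. For pure edges it holds because $L$ omits only $d$ vertices of $f$.

Suppose $C$ is a Hamilton $\ell$-cycle. Consider the cyclic sequence of values $\mu(f\cap f')$, where $f,f'$ are consecutive edges of $C$. Let $\alpha$ be its minimum and $\beta$ its maximum. By (2), consecutive terms differ by at most one, and they differ only across a crossing edge. Hence $C$ has at least $2(\beta-\alpha)$ crossing edges.

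Some edge of $C$ meets $U_1$, so $\alpha\le2$. Put $t=\min\{\beta+1,m\}$. Then $\beta-\alpha\ge t-3$, and (2) gives $I(f)\subseteq\{1,\dots,t\}$ for all $f\in C$. Counting incidences between edges of $C$ and marked vertices of $U_1\cup\dots\cup U_t$ gives
$$n/d+2(t-3)\le q\sum_{h\le t}x_h .$$
Therefore $n/d\le\sum_{h\le t}w_h+6$, contradicting (1). ∎

### 2.2 Extending a short path

A *bridge* is an $\ell$-path in the complete $k$-graph on $V$, with at most $K$ vertices, whose first $\ell$ vertices lie in a block $U_i$ and whose last $\ell$ vertices lie in a block $U_j$, where $|i-j|\ge D$.

**Lemma 6.** Every bridge $P$ extends to a Hamilton $\ell$-cycle whose other edges all belong to $M$.

*Proof.* Reversing $P$ if necessary, assume $i<j$. We lay out $n$ cyclic positions and then fill them with vertices.

The positions are divided into *cells* of $d$ consecutive positions. The first position of a cell is its *head*. A *window* consists of $k$ consecutive positions starting at a head, so it contains exactly $q$ heads. The windows will be the edges of the cycle.

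Append $qd-k$ unused unmarked vertices of $U_j$ to $P$. The resulting sequence $P^*$ fills a whole number $p\le K$ of cells.

**Step 1: allocating cells to blocks.** Call $h$ *special* if $h\in\{1,m\}$ or $U_h$ meets $P$, and *ordinary* otherwise. The number $\sigma$ of special indices satisfies $2\le\sigma\le K+2$. Hence $B=\sigma a+r-p$ satisfies $0\le B\le R$.

At least $D-1-K=R$ ordinary indices lie strictly between $i$ and $j$. Select $B$ of them, and put
$$c_h=\begin{cases}w_h-a&\text{if $h$ is special},\\ w_h+1&\text{if $h$ is selected},\\ w_h&\text{otherwise.}\end{cases}$$
By (1), $p+\sum_h c_h=n/d$. Index $h$ will own $c_h$ cells.

**Step 2: the layout.** Consider the walk
$$j,\ j+1,\ \dots,\ m,\ m-1,\ \dots,\ 1,\ 2,\ \dots,\ i .$$
After $P^*$, place one *segment* of cells for each term $h$ of the walk, owned by $h$. Between successive segments owned by $h$ and $h+1$, in either order, put a *spacer* of $q-2$ cells owned by $h+1$. The last segment is followed cyclically by $P^*$.

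Let $\nu_h\in\{1,2\}$ be the number of segments owned by $h$, and let $\tau_h\le2$ be the number of its spacers. For ordinary $h$ we have $\tau_h=\nu_h$, and this value is $1$ if $i<h<j$ and $2$ otherwise.

If $\nu_h=2$, give one of the two segments $q+1$ cells. In either case, choose the length of the remaining *long* segment so that $h$ owns $c_h$ cells in total. Each long segment has at least $qx-O_{k,K}(1)$ cells.

**Step 3: positions for marked vertices.** In each segment, *designate* the heads of cells $1,q+1,2q+1,\dots$ and the head of the last cell. The number of designated positions owned by $h$ is
$$\left\lceil\frac{c_h-(q-2)\tau_h-\nu_h}{q}\right\rceil+\nu_h .$$
For ordinary $h$ this equals $\lceil(c_h+\nu_h)/q\rceil$, which is at most $x_h$ because $c_h+\nu_h\le w_h+2$. For special $h$ it is at most $\lceil c_h/q\rceil+2\le x_h-K$. In both cases, $U_h\setminus P^*$ has enough marked vertices for these positions.

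**Step 4: filling the positions.** Put
$$y_h=\sum_{g\le h}\bigl(dc_g-|U_g\setminus P^*|\bigr).$$
Then $y_0=y_m=0$. For $1\le h<m$,
$$y_h=dR+d\sum_{g\le h}(c_g-w_g)+|P^*\cap(U_1\cup\dots\cup U_h)|,$$
so $0\le y_h\le d(2R+K)$. This bound does not depend on $x$.

We can therefore choose $y_h$ undesignated positions in the long segment of $h$, pairwise at distance at least $k$, and none among its first or last $k$ positions. Call them *borrowed*, and assign them to $U_{h+1}$. Assign all other positions owned by $h$ to $U_h$.

The number of positions assigned to $U_h$ is $dc_h-y_h+y_{h-1}=|U_h\setminus P^*|$. Fill them bijectively with $U_h\setminus P^*$, using marked vertices in all designated positions.

**Step 5: checking the windows.** A window inside a segment of $h$ contains a designated head and at most one borrowed position. It has at least $k-1\ge d+1$ vertices in $U_h$, and any other vertex is in $U_{h+1}$. So it is a pure edge of $M$. This is where we use $\ell\ge2$. No other window contains a borrowed position.

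Next consider a window that is not inside a segment and does not meet $P^*$. It lies at the junction of two successive segments, owned by $h$ and $h+1$ in some order. The last head of the earlier segment and the first head of the later one are designated and are $q-1$ cells apart. The window contains at least one of them.

- If it contains both, it is crossing.
- If it contains only the one owned by $h+1$, it lies inside $U_{h+1}$ and is pure.
- If it contains only the one owned by $h$, then at least two of its $q$ heads lie in the segment of $h$. It has at least $d+1$ vertices in $U_h$ and is pure.

In all three cases it belongs to $M$.

Finally, consider a window that meets $P^*$ but is not an edge of $P$. If it starts before $P^*$, it contains the last head of the last segment and meets $P^*$ only within the first $\ell$ vertices of $P$. So it is a pure edge inside $U_i$. Otherwise it starts in one of the last $q-1$ cells of $P^*$. It then contains the first head of the first segment and meets $P$ only within its last $\ell$ vertices. So it is a pure edge inside $U_j$. ∎

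### 2.3 Proof of Theorem 1

It remains to prove the upper bound for $\ell\ge2$. Take $K=k+2qd$.

Given a $k$-set $e$, list its vertices as $v_1,\dots,v_k$ in nondecreasing order of block index. Say $v_1\in U_i$ and $v_{d+1}\in U_j$. Let $\mathcal B$ be the family of $k$-sets with $j-i<D$. For a member of $\mathcal B$ there are $O(n)$ choices of $v_1,\dots,v_{d+1}$ and at most $n^{\ell-1}$ choices of the other vertices. Hence $|\mathcal B|=O(n^\ell)$.

Let $e\notin\mathcal B$. Choose sequences $X$ and $Y$ of $qd$ distinct marked vertices from $U_i\setminus e$ and $U_j\setminus e$, respectively. Then
$$P=X,\ v_1,\dots,v_d,\ v_k,v_{k-1},\dots,v_{d+1},\ Y$$
is a bridge having $e$ as an edge.

An edge of $P$ before $e$ either lies in $X$, or contains $v_1$ and at least $d$ vertices of $X$. Its lowest block is $U_i$, so it is pure.

An edge after $e$ avoids $v_1,\dots,v_d$, so its lowest block is $U_j$. It either lies in $Y$, or contains $v_{d+1}$ and at least $d$ vertices of $Y$. So it is also pure.

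Thus $P\subseteq H_0+e$, and Lemma 6 gives a Hamilton $\ell$-cycle in $H_0+e$. Lemmas 4 and 5 complete the proof. ∎

## 3. Perfect matchings: proof of Theorem 2

A saturated $k$-graph has at least $n/k-1$ edges, so only the upper bound needs proof. The notation of this section is independent of Section 2.

### The construction

Put
$$R=(2k+2)(k+2),\qquad z=2(R+k),\qquad D=R+2k+3 .$$
Write $n/k=(m-1)(z+k)+w_m$ with $1\le w_m\le z+k$. For $1\le h<m$ put $w_h=1$, $z_h=z$ and $c_h=k-1$. Put $z_0=z_m=c_0=c_m=0$.

Take disjoint sets $U_1,\dots,U_m$ and $Z_0,\dots,Z_m$ with $|Z_h|=z_h$ and
$$|U_h|=kw_h+z_h+(k-2)z_{h-1}+c_h+(k-1)c_{h-1}. \tag{3}$$
They have $n$ vertices in total. Put
$$x_h=w_h+c_{h-1}+c_h+(z_{h-1}+z_h)/2 .$$
Mark $x_1-1$ vertices of $U_1$, and $x_h$ vertices of $U_h$ for each $h\ge2$. The total number of marked vertices is
$$n/k+(m-1)(k-1)-1. \tag{4}$$

Let $J$ consist of the following $k$-sets.

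- **Inner edges:** subsets of one $U_h$ that contain a marked vertex.
- **$h$-links:** sets with one vertex in $U_h$, one in $Z_h$ and $k-2$ in $U_{h+1}$, containing a marked vertex.
- **$h$-crossings:** sets with one vertex in $U_h$ and $k-1$ in $U_{h+1}$, containing a marked vertex of each of these two sets.

For $0\le h\le m$, let $W_h=U_1\cup\dots\cup U_h\cup Z_1\cup\dots\cup Z_{h-1}$. By (3),
$$|W_h|\equiv z_h+c_h\pmod k. \tag{5}$$

### $J$ has no perfect matching

Suppose it has one, and fix $1\le h<m$. To cover $Z_h$, the matching uses exactly $z_h$ of the $h$-links. Each $h$-link and each $h$-crossing has one vertex in $W_h$, and every other edge has $0$ or $k$ vertices there.

By (5), the number of $h$-crossings used is congruent to $k-1$ modulo $k$, and so is at least $k-1$. The matching therefore covers at least $n/k+(m-1)(k-1)$ marked vertices, contradicting (4).

### Adding an edge

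Give the vertices of $U_h\cup Z_h$ *level* $h$. Let $e$ be a $k$-set whose lowest level $i$ and highest level $j$ satisfy $j-i\ge D$. All but $O(n)$ of the $k$-sets have this property. By Lemma 4, it suffices to partition the vertices outside $e$ into edges of $J$.

Put $z'_h=|Z_h\setminus e|$, and define $c'_h\in\{0,\dots,k-1\}$ by
$$|W_h\setminus e|\equiv z'_h+c'_h\pmod k .$$
Then $c'_0=c'_m=0$, so $c'_h\le c_h$ for all $h$. Subtracting consecutive congruences shows that there are integers $w'_h$ with
$$|U_h\setminus e|=kw'_h+z'_h+(k-2)z'_{h-1}+c'_h+(k-1)c'_{h-1}. \tag{6}$$
Write $\zeta_h=z_h-z'_h\in[0,k]$ and $\gamma_h=c_h-c'_h\ge0$. Comparing (3) and (6) gives
$$k(w'_h-w_h)=-|e\cap U_h|+\zeta_h+(k-2)\zeta_{h-1}+\gamma_h+(k-1)\gamma_{h-1}. \tag{7}$$
In particular, $w'_h\ge w_h-1\ge0$.

For each $h$ we shall use $w'_h$ inner edges in $U_h$, together with $z'_h$ of the $h$-links and $c'_h$ of the $h$-crossings. By (6), these have exactly the right number of slots in every part. It remains to supply their marked vertices.

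Let $t_h$ of the $h$-links take their marked vertex from $U_h$, and let the other $z'_h-t_h$ take it from $U_{h+1}$. Both options are available because $k\ge3$. The *demand* for marked vertices in $U_h$ is then
$$w'_h+c'_{h-1}+c'_h+t_h+z'_{h-1}-t_{h-1}.$$
Start with $t_h=z_h/2$ for all $h$. The demand becomes
$$x_h+(w'_h-w_h)-\zeta_{h-1}-\gamma_{h-1}-\gamma_h. \tag{8}$$
By (7), this is at most $x_h+1$. The *supply* of marked vertices in $U_h\setminus e$ is at least $x_h-1-k$. So the deficit at any index is at most $k+2$.

Call $h$ *ordinary* if $1<h<m$ and $e$ misses $Z_{h-1}\cup U_h\cup Z_h$. At most $2k+2$ indices are not ordinary. For ordinary $h$, let $\delta\in\{0,\dots,k-1\}$ be the residue of $|e\cap W_h|=|e\cap W_{h-1}|$ modulo $k$. Then $\gamma_{h-1}=\gamma_h=\delta$, and (7) gives $w'_h-w_h=\delta$. So the demand (8) is $x_h-\delta$, while the supply is $x_h$.

Thus ordinary indices have no deficit, and the total deficit is at most $R$. If $h$ is ordinary and $i<h<j$, then $1\le|e\cap W_h|\le k-1$, so $h$ has surplus $\delta\ge1$. There are at least $D-1-(2k+2)=R$ such indices.

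Changing $t_h$ by one moves a unit of demand between $U_h$ and $U_{h+1}$. Move each unit of deficit along the line to a different index with a surplus. Each $t_h$ with $1\le h<m$ changes by at most $R$, so afterwards
$$0\le t_h\le 2R+k\le z'_h .$$
Now no demand exceeds its supply. Fill the slots that require marked vertices first, and then fill the other slots from the appropriate parts. This gives the required partition. ∎

## 4. Tight cycles in 3-graphs: proof of Theorem 3

### 4.1 The lower bound

Let $H$ be saturated. Join two edges of $H$ when they share a pair of vertices, and consider the resulting components. A component with $s$ edges covers at most $2s+1$ pairs. Call it *large* if $s\ge n-1$.

Let $N$ be the graph of pairs not covered by large components, and let $\delta$ be its average degree. The large components contain at least
$$\frac{\binom n2-\delta n/2}{2+1/(n-1)}\ge\frac{n^2}4-\frac{\delta n}4-O(n)$$
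edges in total.

If $e\notin H$, then the other $n-1$ edges of a Hamilton cycle in $H+e$ lie in one large component and cover two pairs of $e$. Hence every triple containing two pairs of $N$ is an edge of $H$, and it lies outside the large components. By convexity there are at least $n\delta(\delta-1)/6$ such triples. Therefore
$$|H|\ge\frac{n^2}4-O(n)+n\left(\frac{\delta(\delta-1)}6-\frac\delta4\right)\ge\frac{n^2}4-O(n).$$

### 4.2 Twins

For the upper bound we pair up the vertices. Almost all edges will consist of one such pair and a vertex of a higher block. Small gadgets will connect these pairs to the structure of Section 2 without creating a Hamilton cycle.

Use the construction of Section 2 with $k=3$, $\ell=2$ and $K=67$. Since $x$ and $R$ are even, all blocks except possibly the last have even size. Split each block into pairs of *twins*, leaving at most one vertex of $U_m$ unpaired. Write $v'$ for the twin of $v$. Let $M'$ consist of the edges of $M$ that contain no twin pair.

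**Lemma 7.** Let $P$ be a bridge in which neither the first two nor the last two vertices are twins. Then $M'\cup P$ has a tight Hamilton cycle.

*Proof.* Among the cycles as in Lemma 6, choose one that minimises the number of twin pairs contained in edges outside $P$. Suppose $\{v,v'\}$ is such a pair. By the hypothesis on $P$, we may assume $v\notin V(P)$.

Choose $u\notin V(P)$ in the block of $v$, marked if and only if $v$ is, satisfying two conditions: $u$ is at cyclic distance at least $3$ from $v'$, and $u'$, if it exists, is at cyclic distance at least $3$ from $v$. This is possible because $x$ is large.

Swapping $u$ and $v$ keeps all edges outside $P$ in $M$ and reduces the number of offending pairs, a contradiction. ∎

### 4.3 A gadget

We define a fixed 3-graph $G$. Start with a twin pair $\{u,u'\}$, called the *root*, nine further twin pairs, whose vertices are called *gates*, and a set $S$ of 17 further vertices.

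Include the edge $\{u,u',s\}$ for every gate $s$. Include the edges $\{u,s,t\}$ and $\{u',s,t\}$ for all distinct non-twin gates $s,t$.

For every ordered pair $(s,t)$ of distinct non-twin gates, and every 9-set $\{z_1,\dots,z_9\}\subseteq S$, add nine tight paths of the form
$$s,\ t,\ \circ,\circ,z_1,\ \circ,\circ,z_2,\ \dots,\ \circ,\circ,z_9,\ \circ,\circ .$$
Each $\circ$ is a new vertex used nowhere else in $G$. These 31-vertex paths are called *arms*. The last two vertices of an arm form its *port*.

An *entry* is an ordered pair consisting of a root vertex followed by the other root vertex or by a gate. A *route* is a tight path in $G$ with at most 33 vertices that starts with an entry and ends with a port.

**Lemma 8.**

(a) For any entry and any set $F$ of at most eight vertices disjoint from it, some route starts with that entry and avoids $F$.

(b) Suppose $G\subseteq J$, where $J$ has more vertices than $G$. Suppose also that no pair covered by $G$, other than a port, lies in an edge of $J\setminus G$. Then no tight Hamilton cycle of $J$ uses an edge of $G$.

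*Proof.* (a) Extend the entry by one or two gates outside $F$, so that it ends with non-twin gates $s,t$. Choose a 9-subset of $S\setminus F$. One of the nine corresponding arms avoids $F$.

(b) Let $C$ be a tight Hamilton cycle of $J$, and let $v_0,\dots,v_{30}$ be an arm. Every pair covered by the arm, except $v_0v_1$, contains one of its new vertices. Hence $v_iv_{i+2}$ lies in only one edge of $J$.

If $C$ uses $v_iv_{i+1}v_{i+2}$, it must therefore continue through both $v_iv_{i+1}$ and $v_{i+1}v_{i+2}$. Each of these pairs, unless it is $v_0v_1$ or the port, lies only in two consecutive edges of the arm. So $C$ uses all edges of the arm or none.

Any two arms are edge-disjoint and share a vertex of $S$, since $9+9>17$. If $C$ used both, that vertex would lie in six edges of $C$, which is impossible. Thus $C$ uses at most one arm.

If $C$ used an edge of $G$, it would pass between $G$ and $J\setminus G$ through at least two distinct pairs. Both would be ports. The only edge of $G$ containing a port is the last edge of its arm, so $C$ would use two arms, a contradiction. ∎

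### 4.4 The construction

Partition the non-root vertices of $G$ into *parts*: the nine twin pairs of gates, the ports, and singletons. Let $g$ be the number of parts.

Let $\lambda$ be a large constant. Let $A_1,A_2,A_3$ be the unions of the first, second and third runs of $\lceil\lambda\sqrt n\rceil$ consecutive blocks, and put $A=A_1\cup A_2\cup A_3$. The *hosts* of the four classes $A_1,A_2,A_3,V\setminus A$ are $A_2,A_3,A_1,A_1$, respectively. A block of $A_i$ is *available* if its index is divisible by $2D$ and it is neither the first nor the last block of $A_i$.

For every twin pair $\rho$, choose a set of $g$ available blocks in the host of its class, so that any two chosen sets share at most one block. This can be done greedily. Each host has $L\ge\lambda\sqrt n/(3D)$ available blocks. Earlier choices cover at most $g^2n<L^2/(4g)$ pairs of them if $\lambda$ is large. By Turán's theorem, the graph of uncovered pairs contains a $K_g$.

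Embed a copy $G_\rho$ of $G$ with root $\rho$, placing one part in each chosen block. Map twin gates to twins, and map ports to non-twin pairs. Then
$$|V(G_\rho)\cap V(G_\pi)|\le6\qquad(\rho\neq\pi), \tag{9}$$
since the intersection contains at most two vertices outside $\rho\cup\pi$.

A non-port pair covered by $G_\rho$ is of one of three kinds: the root, a root vertex with a gate, or a pair joining two of the chosen blocks. None of these lies in an edge of $M'$, because it is a twin pair or its blocks are at distance at least two.

Nor is such a pair covered by another gadget:

- A gadget covers no twin pair except its own root.
- Root–gate pairs are the only gadget pairs that join different classes. Such a pair determines its root vertex, since no two classes host each other.
- A pair of distinct blocks lies in at most one chosen set.

Finally, a *page* is a triple $\{b,v,v'\}$ such that $b\notin A$, $\mu(\{v\})\le\mu(\{b\})-2$, and $v$ is not a gate of $G_{\{b,b'\}}$. The last condition is void if $b$ has no twin. These conditions are symmetric in $v$ and $v'$.

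Let $J$ be the union of $M'$, all the gadgets and all the pages.

In a page $\{b,v,v'\}$, neither $bv$ nor $bv'$ lies in another edge of $J$. Indeed, each of these pairs determines the page and is not covered by $M'$. Also, $b\notin A$ belongs to no gadget but its own, in which it shares edges only with its twin and the gates.

It follows that there are at most $\frac12\binom n2$ pages, and that no tight Hamilton cycle of $J$ uses a page. After the pages are removed, Lemma 8(b) applies to every gadget. A Hamilton cycle of $J$ would therefore lie in $M'\subseteq H_0$. By Lemma 5, $J$ has no tight Hamilton cycle.

### 4.5 Adding an edge

Let $\mathcal B$ consist of the pages and of all triples that lie inside $A$, inside two consecutive blocks, or inside the vertex set of one gadget. Then
$$|\mathcal B|\le n^2/4+O(n^{3/2}).$$
By Lemma 4, it remains to find a tight Hamilton cycle in $J+e$ for each $e\notin\mathcal B$.

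Write $e=\{v_1,b,v_2\}$, where $b$ lies in the highest block met by $e$. Then $b\notin A$. Each $v\in\{v_1,v_2\}$ has exactly one of the following types, and each type provides tight paths in $J$ that start with $b,v$.

1. The vertex $v$ is $b'$ or a gate of $G_{\{b,b'\}}$. Use a route with entry $(b,v)$.
2. The vertex $v$ is not of type 1, and it lies in the block of $b$ or the preceding block. Use $b,v,y_1,y_2$, where $y_1,y_2$ are marked vertices in the block of $v$, chosen so that no two of the four vertices are twins. Both edges lie in $M'$.
3. Otherwise $\{b,v,v'\}$ is a page. Use $b$ followed by a route of $G_{\{v,v'\}}$ with entry $(v,v')$ that avoids $b$.

Since $e\notin\mathcal B$, the vertices $v_1,v_2$ are not both of type 1 and not both of type 2. They are also not twins: twins would have the same type, and type 3 would make $e$ a page. So we may assume that $v_2$ uses a gadget $G_\rho$, with an entry $E$. If $v_1$ also uses a gadget, it is a different one. Moreover, $E\setminus\{b\}$ contains neither $v_1$ nor its twin.

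Choose a path $Q_1$ for $v_1$ as above that avoids $E\setminus\{b\}$. This is possible by Lemma 8(a), or, for type 2, because $x$ is large. The path $Q_1$ ends with two non-twin vertices in some block $U_i$. It contains at most seven vertices of $G_\rho$: this follows from (9) for types 1 and 3, and is trivial for type 2.

The ports of $G_\rho$ lie in blocks whose indices differ pairwise by at least $2D$. So at most one of them lies in a block $U_j$ with $|i-j|<D$. Let $F$ consist of $(V(Q_1)\cap V(G_\rho))\setminus E$, together with one vertex of that port if it exists. Then $|F|\le8$.

Lemma 8(a) now gives a path $Q_2$ for $v_2$ that meets $Q_1$ only in $b$. It ends with two non-twin vertices in a block $U_j$ with $|i-j|\ge D$.

Traverse $Q_1$ backwards to $b$ and then follow $Q_2$. The result is a tight path in $J+e$, in which $e$ is the edge centred at $b$. It has at most $34+34-1=67$ vertices, so it is a bridge. By Lemma 7, $J+e$ has a tight Hamilton cycle. This proves Theorem 3. ∎
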